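# Duals and adjoints in the top dimension of higher Morita categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gwilliam and Scheimbauer proved that the Morita category $\mathrm{Alg}_n(\mathcal S)$ of $E_n$ algebras is fully $n$-dualizable. We determine how much of it is $(n+1)$-dualizable. For any presentable $\mathcal S$, a $k$-morphism is fully dualizable exactly when its source, its target and its underlying $E_{n-k}$ algebra are. When $\mathcal S$ consists of modules over a connective $E_\infty$ ring and $n\ge2$, the $(n+1)$-dualizable objects are exactly the finite étale algebras, and only the unit is invertible. The key step is that a smooth and proper $E_2$ algebra over a field is étale, with no connectivity assumed. Examples show that some hypothesis on the base is necessary for every $n\ge2$.

## 1. Introduction

In the Morita 2-category over a field every algebra has a dual, while the 2-dualizable algebras are the finite-dimensional separable ones. Passing from vector spaces to chain complexes enlarges the second class enormously. It becomes the class of smooth and proper dg algebras, and every smooth projective variety provides an example.

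The same two questions make sense for $E_n$ algebras in a symmetric monoidal $\infty$-category $\mathcal S$, which are the objects of an $(\infty,n+1)$-category $\mathrm{Alg}_n(\mathcal S)$. Gwilliam and Scheimbauer [GS] answered the first: every object has a dual, and every $k$-morphism with $k<n$ has both adjoints. They also showed that if the $n$-morphisms are pointed bimodules, then only the unit is $(n+1)$-dualizable. We work throughout with unpointed bimodules.

For the second question, Lurie [Lu, Remark 4.1.27] proposed that $A$ is $(n+1)$-dualizable if and only if it is a dualizable module over $\int_{S^{i-1}\times\mathbb R^{n-i+1}}A$ for each $0\le i\le n$. This was recently proved by Bustillo Vazquez [BV] and by Scheimbauer, Steffens and Stewart [SSS]. The criterion does not say which algebras satisfy it. In particular, one may hope that derived algebra supplies as many examples for $n\geq2$ as it does for $n=1$. We show that it supplies no new ones.

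### 1.1. Dualizability and the main results

**Theorem A.** *Let $R$ be a connective $E_\infty$ ring, such as an ordinary commutative ring or the sphere spectrum. Let $n\ge2$, and let $A$ be any $E_n$ algebra in $\mathrm{Mod}_R$. The following are equivalent:*

1. *$A$ is $(n+1)$-dualizable in $\mathrm{Alg}_n(\mathrm{Mod}_R)$;*
2. *the associative algebra underlying $A$ is smooth and proper;*
3. *$A$ is finite étale over $R$.*

*Moreover, $A$ is invertible, or $(n+2)$-dualizable, if and only if $A\simeq R$.*

We emphasize that $A$ may have homotopy in both positive and negative degrees. Excluding the negative degrees is the main difficulty.

The theorem of [GS] concerns morphisms as well as objects, and so does its extension. Call a morphism *fully dualizable* if it lies in the maximal fully $(n+1)$-dualizable subcategory. A $k$-morphism $f$ has an underlying $E_{n-k}$ algebra $|f|$, obtained by forgetting all bimodule structures.

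**Theorem B.** *Let $\mathcal S$ be presentably symmetric monoidal and let $1\le k\le n$. A $k$-morphism $f$ of $\mathrm{Alg}_n(\mathcal S)$ is fully dualizable if and only if its source and target are, and $|f|$ is a fully dualizable object of $\mathrm{Alg}_{n-k}(\mathcal S)$.*

Together these theorems describe the whole fully dualizable part of $\mathrm{Alg}_n(\mathrm{Mod}_R)$ for connective $R$. The condition on an object, or on a $k$-morphism with fully dualizable source and target, is as follows.

| level | condition on the underlying algebra |
|---|---|
| $0\le k\le n-2$ | finite étale over $R$ |
| $k=n-1$ | smooth and proper over $R$ |
| $k=n$ | perfect over $R$ |

One would like to remove the hypothesis on the base from Theorem A, with "finite étale" replaced by "proper and separable". That statement is false, and over rational rings we find exactly where it fails.

**Theorem C.**

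1. *Over any rational $E_\infty$ ring and for $n\ge3$, an $E_n$ algebra is $(n+1)$-dualizable if and only if it is proper and separable.*
2. *Over $\mathbb C[u^{\pm1}]$, with $|u|=2$, there are 3-dualizable $E_2$ algebras that are not separable.*
3. *In $K(h)$-local modules over Morava $E$-theory of height $h\geq1$, there is a non-separable $E_\infty$ algebra that is $(n+1)$-dualizable for every $n$.*

### 1.2. Relationship with field theories and Brauer groups

Under the Cobordism Hypothesis, Theorem A determines which of the $n$-dimensional field theories attached to $E_n$ algebras in $\mathrm{Mod}_R$ extend to dimension $n+1$. Theorem B determines the defects between the extended theories. Our proofs do not use the Cobordism Hypothesis.

Haugseng [Ha, §1.2], working in an operadic model, introduced the space $\mathfrak{Br}_n(R)$ of invertible $E_n$ algebras and raised the problem of computing its homotopy groups. In the model used here, Theorem A says that this space is connected for $n\ge2$. So the higher Brauer groups vanish, and by the looping property (F4) below,
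$$\mathfrak{Br}_n(R)\simeq B^{n-1}\mathfrak{Br}_1(R)\qquad(R\text{ connective}).$$

### 1.3. Connections with other results

We use Lurie's criterion, and the invertibility criterion conjectured in [BJSS], as proved in [BV, SSS]. For $k$-morphisms, [BV, Theorem A] gives a criterion in terms of factorization homology relative to the source and target. Theorem B replaces these relative conditions by a condition on $|f|$ alone. Its case of a 1-morphism $A\to\mathbb 1$ is Stewart's reducibility theorem [St]. The device of composing with regular bimodules comes from [SSS].

To our knowledge, Theorem A is new even over a field. For connective algebras it follows from a standard amplitude argument, in the spirit of [Jø]. Our reduction to that case borrows the construction of simple modules over coconnective algebras from Keller and Nicolás [KN]. Theorem C builds on [LV, Ma, BSY, Dy, HL], as indicated in Section 5.

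### 1.4. Future directions

We do not know whether Theorem C(1) holds over every $E_\infty$ ring; the first open cases are periodic rings such as $KU$. Also, our $\mathcal S$ is always an $(\infty,1)$-category. We do not treat the dualizability beyond dimension $n+1$ that becomes possible when $\mathcal S$ has non-invertible 2-morphisms.

### 1.5. Guide to the reader

Section 2 lists the results that we use. Section 3 treats $E_2$ algebras over a field and involves no Morita categories. Section 4 proves Theorems A and B, and Section 5 proves Theorem C. Gradings are homological.

## 2. Recollection: dualizability and the higher Morita category

Throughout, $\mathcal S$ is presentably symmetric monoidal with unit $\mathbb 1$. By an $E_0$ algebra we mean just an object of $\mathcal S$.

### 2.1. Dualizable modules

An associative algebra $A$ is *proper* if it is dualizable in $\mathcal S$, and *smooth* if it is dualizable as a module over $A^e=A\otimes A^{\rm op}$. It is *separable* if the multiplication $A^e\to A$ has a bimodule section. In $\mathrm{Mod}_R$, a module over an algebra is dualizable exactly when it is perfect, that is, compact.

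**Lemma 2.1.** *The following statements hold, as do their mirror images.*

*(a) Let $Q$ be a $(U,W)$-bimodule that is dualizable over $U$, and let $N$ be a dualizable left $W$-module. Then $Q\otimes_WN$ is dualizable over $U$.*

*(b) If $A$ is smooth, a left $A$-module that is dualizable in $\mathcal S$ is dualizable over $A$.*

*(c) If $A$ is proper, a dualizable left $A$-module is dualizable in $\mathcal S$.*

*Proof.* A bimodule is dualizable over the algebra on one side exactly when it has the corresponding adjoint as a 1-morphism [HA, 4.6.2.13]. Adjoints compose, which gives (a). For (b), apply (a) to $M\simeq(A\otimes M)\otimes_{A^e}A$. For (c), apply it to $M\simeq A\otimes_AM$. ∎

### 2.2. Lurie's conditions

We regard $E_j$ algebras as locally constant factorization algebras on $\mathbb R^j$. Two standard properties of constructible factorization algebras will be used [AFT, Gi].

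- An inclusion of open sets that is a stratified isotopy equivalence induces an equivalence.
- On a stratified interval, the global sections are the relative tensor product of the modules at the special points over the algebras on the open segments.

Let $A$ be an $E_j$ algebra and let $0\le i\le j$. Push $A$ forward along a linear projection to $\mathbb R^i$, and then along the norm $\mathbb R^i\to[0,\infty)$. The result is an associative algebra
$$U_i(A)=\int_{S^{i-1}\times\mathbb R^{j-i+1}}A$$
together with a left action on $A$. Thus $U_0(A)=\mathbb 1$ and $U_1(A)=A^e$.

**Definition 2.2.** The $E_j$ algebra $A$ is *saturated* if it is dualizable over $U_i(A)$ for all $0\le i\le j$.

Any two choices of projection differ by an isotopy and an element of $O(i)$, so they give equivalent pairs $(U_i(A),A)$. Hence saturation is preserved by reflecting a coordinate and by forgetting one. It is also preserved by tensor products, since $U_i$ is symmetric monoidal.

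For $i<j$, cutting $S^i$ into hemispheres gives
$$U_{i+1}(A)\simeq A'\otimes_{U_i(A)}A,\tag{2.1}$$
where $A'$ is a right module with underlying object $A$. Acting on the unit gives a map $U_{i+1}(A)\to A$. Its composite with the inclusion $A'\to U_{i+1}(A)$ of a hemisphere is an equivalence.

### 2.3. The Morita category

We write $\mathrm{Alg}_n(\mathcal S)$ for the pointless factorization model of [SSS], and put $\mathrm{Alg}_0(\mathcal S)=\mathcal S$. For $k\le n$, a $k$-morphism $f$ is a factorization algebra on $(0,1)^n$, constructible for a flag that splits the first $k$ coordinates. Its *underlying algebra* $|f|$ is its pushforward to the last $n-k$ coordinates. Composition glues factorization algebras and collapses the region between the two flags.

The fully dualizable morphisms form a symmetric monoidal subcategory. It contains any subcategory in which all objects have duals and all $k$-morphisms with $k\le n$ have both adjoints [Lu, §2.3], [BV, §2]. We use four further facts.

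**(F1)** An $E_n$ algebra $A$ is fully dualizable if and only if it is saturated. If it is invertible, then the unit map from $\mathbb 1$ to its $E_n$ center $\underline{\mathrm{End}}_{U_n(A)}(A)$ is an equivalence [SSS, Theorem A and Corollary A]; see also [BV].

**(F2)** Let $f$ be an object or a $k$-morphism with $k<n$. Then $f$ has a dual, respectively both adjoints, constructed by folding or bending the cube [GS, §§4–5]. The construction applies in the pointless model [SSS]. By construction, the underlying algebra of the dual or adjoint is $|f|$ with one coordinate reflected. That of each (co)evaluation or (co)unit is $|f|$ with one coordinate forgotten.

**(F3)** An $n$-morphism $f\colon g\to h$ has an underlying bimodule over $|g|$ and $|h|$, and this assignment is functorial. The morphism $f$ has a left or right adjoint if and only if the bimodule does. This is the lifting theorem of [SSS].

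**(F4)** Forgetting the first coordinate identifies the endomorphisms of $\mathbb 1$ in $\mathrm{Alg}_n(\mathcal S)$ with $\mathrm{Alg}_{n-1}(\mathcal S)$; see [SSS, SV]. This identification preserves underlying algebras.

## 3. Smooth and proper $E_2$ algebras over a field

**Theorem 3.1.** *Let $K$ be a field, and let $A$ be an $E_2$ algebra in $\mathrm{Mod}_K$ with $\dim_K\pi_*A<\infty$. Suppose that every left $A$-module with finite-dimensional homotopy is perfect. Then $A$ is concentrated in degree zero and is a finite product of fields.*

By Lemma 2.1(b), the hypotheses hold when $A$ is smooth and proper. If moreover $K$ is algebraically closed, we conclude that $A\simeq K^r$ for some $r\geq0$.

The theorem follows from the next proposition.

**Proposition 3.2.** *Under the hypotheses of Theorem 3.1, $A$ is connective.*

*Proof of Theorem 3.1.* The ring $\pi_*A$ is graded commutative and $\pi_0A$ is Artinian. Its idempotents therefore split $A$, as an associative algebra, into finitely many factors with local $\pi_0$. Each factor inherits the hypothesis on modules and is connective by Proposition 3.2. So we may assume that $\pi_0A$ is local, with maximal ideal $\mathfrak p$ and residue field $\kappa$.

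Let $d\ge0$ be the top degree of $\pi_*A$. As $\kappa$ is perfect, $\kappa\otimes_A\kappa$ has finite-dimensional homotopy; let $t\ge0$ be its top degree. A right module $X$ with finite-dimensional homotopy in degrees $\le d$ has a finite filtration by modules $\kappa[j]$ with $j\le d$. Hence $X\otimes_A\kappa$ lies in degrees $\le d+t$.

A nonzero element of $\pi_dA$ killed by $\mathfrak p$ gives a map of right modules $\kappa[d]\to A$ that is injective on $\pi_d$. Its cofiber $X$ lies in degrees $\le d$. Tensoring with $\kappa$ gives an exact sequence
$$0=\pi_{d+t+1}(X\otimes_A\kappa)\to\pi_t(\kappa\otimes_A\kappa)\to\pi_{d+t}\,\kappa .$$
The middle term is nonzero, so $d=t=0$. Thus $A$ is discrete and $\mathfrak p/\mathfrak p^2=\mathrm{Tor}_1^A(\kappa,\kappa)=0$. It follows that $\mathfrak p=0$. ∎

We turn to the proposition. Assume $A\ne0$, and let $-e\le0$ be the lowest degree in which $\pi_*A$ is nonzero. A module over a nonconnective algebra has no Postnikov tower in the usual sense, so we begin by finding a substitute.

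### 3.1. The t-structure generated by the unit

Let $\mathcal C$ be the category of left $A$-modules. Since $A$ is an $E_2$ algebra, $\mathcal C$ is monoidal with unit $A$, and its tensor product preserves colimits in each variable [HA, §5.1.4].

Let $\mathcal C_{\ge0}$ be the full subcategory generated by $A$ under colimits and extensions. It is the connective part of a t-structure [HA, 1.4.4.11], for which
$$\mathcal C_{\le0}=\{X:\pi_jX=0\text{ for all }j>0\}.$$
This class is closed under filtered colimits. So the heart $\mathcal H$ is a Grothendieck abelian category whose filtered colimits are computed in $\mathcal C$ [HA, 1.3.5.23].

Write $H_j\colon\mathcal C\to\mathcal H$ for the homology functors, and put $O=H_0A$. The symbol $\pi_j$ always denotes ordinary homotopy groups. Note that an object of $\mathcal H$ can have nonzero $\pi_j$ for $j<0$.

The subcategory $\mathcal C_{\ge0}$ is closed under $\otimes$. Hence $\mathcal H$ is monoidal, with unit $O$ and right exact product $M\odot N=H_0(M\otimes N)$. The functor $H_0\colon\mathcal C_{\ge0}\to\mathcal H$ is monoidal, and the inclusion $\mathcal H\to\mathcal C$ is lax monoidal [HA, 2.2.1.10].

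**Lemma 3.3.**

*(a) For $N\in\mathcal H$ we have $\pi_0N=\mathrm{Hom}(O,N)$, and this is nonzero if $N\ne0$. In particular, every simple object of $\mathcal H$ is a quotient of $O$.*

*(b) For $X\in\mathcal C_{\ge0}$ we have $\pi_{-e}X\cong\pi_{-e}H_0X$. The functor $\pi_{-e}$ sends epimorphisms in $\mathcal H$ to surjections.*

*Proof.* The identification in (a) is the universal property of truncation. If $\pi_0N=0$, then $N\in\mathcal C_{\le-1}\cap\mathcal C_{\ge0}=0$.

The modules with $\pi_j=0$ for $j<-e$ include $A$ and are closed under colimits and extensions. So they include all of $\mathcal C_{\ge0}$. Both claims in (b) now follow from long exact sequences. ∎

### 3.2. A simple algebra that detects the lowest degree

**Lemma 3.4.** *There is a simple object $B\in\mathcal H$ such that $\pi_0B$ is finite-dimensional and $\pi_{-e}B\ne0$.*

*Proof.* Consider the left module $D=\mathrm{Hom}_K(A,K)[-e]$. It satisfies $[X,D]=(\pi_{-e}X)^*$ for every $X\in\mathcal C$. In particular $\pi_jD=(\pi_{-e-j}A)^*$, so $D\in\mathcal C_{\le0}$. Put $\omega=H_0D$. Then
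$$\mathrm{Hom}(N,\omega)=(\pi_{-e}N)^*\quad\text{for }N\in\mathcal H,\qquad \pi_0\omega=(\pi_{-e}A)^*.$$
The last space is nonzero and finite-dimensional.

Choose a nonzero subobject $N\subset\omega$ for which $\dim\pi_0N$ is minimal. Choose $0\ne x\in\pi_0N$, and let $B$ be the image of $x\colon O\to N$. For any nonzero subobject $B'\subset B$, minimality gives $\pi_0B'=\pi_0N$. So $x$ factors through $B'$, and $B'=B$. Thus $B$ is simple.

Finally $\pi_0B\subset\pi_0\omega$ is finite-dimensional, and the inclusion $B\to\omega$ is a nonzero element of $(\pi_{-e}B)^*$. ∎

Fix such a $B$ and an epimorphism $\eta\colon O\to B$, with kernel $\mathfrak m$. Say that $N\in\mathcal H$ is *killed by* $\mathfrak m$ if the map $\mathfrak m\odot N\to N$ is zero. By right exactness, this holds exactly when the epimorphism $N\to B\odot N$ is an isomorphism. The property passes to quotients of $N$.

**Lemma 3.5.** *Up to isomorphism, $B$ is the only simple object killed by $\mathfrak m$. It is an associative algebra in $\mathcal C$ with unit $\eta$.*

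*Proof.* Let $O/\mathfrak n$ be a quotient of $O$. The composite
$$\mathfrak m=\mathfrak m\odot O\twoheadrightarrow\mathfrak m\odot(O/\mathfrak n)\to O/\mathfrak n$$
is the restriction of the quotient map. So $O/\mathfrak n$ is killed by $\mathfrak m$ if and only if $\mathfrak m\subset\mathfrak n$. Together with Lemma 3.3(a), this proves the first claim.

In particular $\eta\odot\mathrm{id}\colon B\to B\odot B$ is an isomorphism. It agrees with $\mathrm{id}\odot\eta$, because the two agree after composing with the epimorphism $\eta$. Its inverse is therefore a unital multiplication on $B$. Associativity can be checked after composing with the epimorphism $O\to B\odot B\odot B$, where it is clear. So $B$ is an algebra in $\mathcal H$, and hence in $\mathcal C$. ∎

The next construction follows [KN].

**Lemma 3.6.** *There is a left $B$-module $S$ in $\mathcal C$ whose homotopy is nonzero, finite-dimensional and concentrated in degree zero.*

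*Proof.* For a left $B$-module $X$, the group $\pi_jX$ consists of the homotopy classes of $B$-linear maps $B[j]\to X$. So it is a module over the ring $F=\pi_0B$ of $B$-linear endomorphisms of $B$. A nonzero element of $F$ is a nonzero endomorphism of a simple object of $\mathcal H$, and hence is invertible. Thus $F$ is a division ring.

Put $S_0=B$. Suppose that $S_m$ has been constructed, with $\pi_jS_m=0$ for $j>0$. Choose an $F$-basis of $\pi_jS_m$ for each $j<0$. These bases define a $B$-linear map $T\to S_m$, where $T$ is a sum of modules $B[j]$ with $j<0$. Let $S_{m+1}$ be its cofiber.

We have $\pi_jT=0$ for $j\ge0$. The map $T\to S_m$ is bijective on $\pi_{-1}$ and surjective on all negative homotopy groups. Consequently $S_m\to S_{m+1}$ is bijective on $\pi_j$ for $j\ge0$ and zero on $\pi_j$ for $j<0$. The colimit $S$ has $\pi_*S=F$, in degree zero. ∎

*Proof of Proposition 3.2.* By hypothesis, $S$ is perfect as an $A$-module. It lies in the thick subcategory generated by $A$, and hence in $\mathcal C_{\ge a}$ for some $a$. It is also a nonzero object of $\mathcal C_{\le0}$. So there is a largest such $a$, and $a\le0$. Put $N=H_aS\ne0$.

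The functor $\mathrm{Hom}(N,-)=[S[-a],-]$ on $\mathcal H$ preserves filtered colimits, since $S$ is compact. So the union of a chain of proper subobjects of $N$ is proper. By Zorn's lemma, $N$ has a simple quotient.

The action of $B$ splits the unit map $S\to B\otimes S$. Applying $H_a$ shows that the epimorphism $N\to B\odot N$ is also a monomorphism. Thus $N$ is killed by $\mathfrak m$, and by Lemma 3.5 its simple quotient is $B$. Lemma 3.3(b) now gives
$$\pi_{a-e}S\cong\pi_{-e}N\twoheadrightarrow\pi_{-e}B\ne0 .$$
But $\pi_*S$ is concentrated in degree zero, so $a=e$. Since $a\le0\le e$, we conclude that $e=0$. ∎

## 4. The general result

### 4.1. Objects

**Lemma 4.1.** *Let $n\ge2$, and let $A$ be a proper and separable $E_n$ algebra in $\mathcal S$. Then $A$ is fully dualizable. It is invertible only if $\mathbb 1\to A$ is an equivalence.*

*Proof.* As a retract of $A^e$, the module $A$ is dualizable over $A^e$. We claim that $U_i(A)\to A$ is an equivalence for $2\le i\le n$.

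Let $s$ be a bimodule section of the multiplication $\mu$, and put $\epsilon=s(1)$. By (2.1), $s$ gives a section of the map $A'\to U_2(A)$, and the resulting idempotent of $A'$ is the action of $\epsilon$. The configuration spaces of the plane are connected. So, in the homotopy category, the action of $A^e$ on $A'$ is the threefold multiplication of the commutative monoid $A$. Hence $\epsilon$ acts as $\mu(\epsilon)=1$, and $A'\to U_2(A)$ is an equivalence. This proves the claim for $i=2$.

If the claim holds for $i$, then $A$ is free of rank one over $U_i(A)$, and (2.1) proves it for $i+1$. So $A$ is saturated, and is fully dualizable by (F1).

Since $A$ is free of rank one over $U_n(A)$, its $E_n$ center is $A$. The last assertion therefore also follows from (F1). ∎

For the rest of this subsection $\mathcal S$ is stable. A family of colimit-preserving symmetric monoidal functors out of $\mathcal S$, with stable targets, is *detecting* if no nonzero dualizable object is killed by all of them.

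**Lemma 4.2.** *Let $A$ be a smooth and proper algebra in $\mathcal S$. Suppose that for each $p$ in a detecting family, the algebra $p(A)$ is a finite product of copies of the unit. Then $A$ is separable.*

*Proof.* Let $A^!$ be the right $A^e$-module dual to $A$, so that $\underline{\mathrm{Hom}}_{A^e}(A,X)\simeq A^!\otimes_{A^e}X$. This object commutes with every $p$. By Lemma 2.1(a), it is dualizable in $\mathcal S$ when $X$ is. So
$$\mu_*\colon\underline{\mathrm{Hom}}_{A^e}(A,A^e)\to\underline{\mathrm{Hom}}_{A^e}(A,A)$$
is a map of dualizable objects.

If $p(A)=\mathbb 1^r$, then $p(\mu)$ is the projection of $\mathbb 1^{r\times r}$ onto the diagonal factors. There are no nonzero module maps from the diagonal factors to the others, so $p(\mu_*)$ is an equivalence. Hence the cofiber of $\mu_*$ vanishes. A preimage of $\mathrm{id}_A$ is the required section. ∎

**Theorem 4.3.** *Suppose that $\mathcal S$ has a detecting family of functors to categories $\mathrm{Mod}_K$, with each $K$ a field. For $n\ge2$, the following conditions on an $E_n$ algebra are equivalent: fully dualizable; smooth and proper; proper and separable. The only invertible $E_n$ algebra is $\mathbb 1$.*

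*Proof.* The first condition implies the second by (F1). For the next implication, we may take the fields to be algebraically closed. The functors preserve smoothness and properness, so Theorem 3.1 and Lemma 4.2 apply. Lemma 4.1 gives the remaining implication and, since invertible objects are fully dualizable, the last assertion. ∎

The hypothesis holds for $\mathrm{Mod}_R$ with $R$ connective, using the maps $R\to\pi_0R\to\kappa(\mathfrak p)$. Indeed, the lowest nonzero homotopy group of a nonzero perfect module is finitely generated, so Nakayama's lemma applies. The hypothesis therefore holds also for quasi-coherent sheaves on any derived scheme or stack.

*Proof of Theorem A.* Theorem 4.3 shows that (1) and (2) are equivalent.

Assume (2). By Theorem 3.1, every geometric fiber of $A$ has the form $K^r$. A perfect module over a connective ring whose fibers all lie in degree zero is finitely generated projective. So $A$ is finitely generated projective over $R$, and $\pi_0A$ is finite locally free over $\pi_0R$ with étale fibers. This is (3). Conversely, a finite étale algebra is finitely generated projective over both $R$ and $A^e$, which gives (2).

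The statement on invertibility is part of Theorem 4.3. Finally, in an $(\infty,n+1)$-category, any $(n+1)$-morphism with an adjoint is invertible. An adjunction whose unit and counit are invertible is an equivalence. By descending induction, as in [GS, §6], every $(n+2)$-dualizable object is invertible. ∎

### 4.2. Morphisms

Now $\mathcal S$ is again arbitrary. The main point in Theorem B is that saturation survives composition.

**Proposition 4.4.** *Let $\mathcal G$ be a constructible factorization algebra on $[-1,1]\times\mathbb R^j$, pointless at the endpoints if $j=0$. Let $C$ be its $E_{j+1}$ algebra in the interior, and let $M$ and $N$ be its $E_j$ algebras at the two boundary components. If $C$, $M$ and $N$ are saturated, then so is the pushforward $P=M\otimes_CN$ of $\mathcal G$ to $\mathbb R^j$.*

*Proof.* Since $P\simeq(M\otimes N)\otimes_{C^e}C$, Lemma 2.1(a) shows that $P$ is dualizable in $\mathcal S$.

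Fix $1\le i\le j$, and push $\mathcal G$ forward to $X=[-1,1]\times\mathbb R^i$, with coordinates $(t,y)$. Put $U=U_i(P)$ and $W=U_{i+1}(C)$. The idea is that, relative to $[-1,1]\times S^{i-1}$, the cylinder $[-1,1]\times D^i$ consists of two $i$-cells in the boundary and one $(i+1)$-cell in the interior.

We first remove the interior cell. Let $\rho(t,y)=\max(|t|,|y|)$. The pushforward $\rho_*\mathcal G$ on $[0,\infty)$ is constructible with special points $0$ and $1$.

- Over $[0,1)$, the function $\rho$ is a norm on a region of the interior. So we find the algebra $W$ and its module $C$.
- Over $(1,\infty)$ we have $\rho=|y|$, so we find the algebra $U$.
- At $1$ we find a $(U,W)$-bimodule $Q\simeq\mathcal G(Y)$, where $Y=\{\rho>\tfrac12\}$.

Therefore
$$P\simeq Q\otimes_WC\qquad\text{as left }U\text{-modules}.\tag{4.1}$$

Next push $\mathcal G|_Y$ forward along $r=|y|$. The result is constructible with special points $0$ and $\frac12$.

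- Over $[0,\frac12)$, the space $Y$ consists of two disjoint boundary collars. So we find the algebra $V=U_i(M)\otimes U_i(N)$ and its module $M\otimes N$.
- Over $(\frac12,\infty)$ we find $U$.
- At $\frac12$ we find a $(U,V)$-bimodule $U'$.

For $0<a<\frac12<b$, the set $r^{-1}(a,b)$ is the product of $S^{i-1}$ with the notched strip
$$\big([-1,1]\times(a,b)\big)\setminus\big([-\tfrac12,\tfrac12]\times(a,\tfrac12]\big).$$
The inclusion of $r^{-1}(\frac12,b)$ into it is a stratified isotopy equivalence. Hence $U'$ is free of rank one as a left $U$-module.

The functions $r$ and $\rho$ agree where $|y|>1$, so they give $Q$ the same $U$-module structure. Thus
$$Q\simeq U'\otimes_V(M\otimes N)\qquad\text{as left }U\text{-modules}.\tag{4.2}$$
Since $M$ and $N$ are saturated, (4.2) and Lemma 2.1(a) show that $Q$ is dualizable over $U$. Since $C$ is saturated, (4.1) and the same lemma show that $P$ is dualizable over $U$. ∎

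*Proof of Theorem B.* Let $\mathcal N$ consist of those objects and $k$-morphisms $f$, for $k\le n$, such that $f$ and all its iterated sources and targets have saturated underlying algebras. Include all $(n+1)$-morphisms between these. By (F1) and induction on $k$, it suffices to show that $\mathcal N$ is the class of fully dualizable morphisms.

*The class $\mathcal N$ is a symmetric monoidal subcategory.* It contains identities and tensor products, by the remarks after Definition 2.2.

Suppose that $k$-morphisms $f,g\in\mathcal N$ are composed along an $l$-morphism $h$, with $l<k$. Push the glued factorization algebra forward to the coordinates $x_{l+1},x_{k+1},\dots,x_n$, and collapse the two outer regions in the direction $x_{l+1}$. This gives a factorization algebra $\mathcal G$ as in Proposition 4.4. Its boundary algebras are $|f|$ and $|g|$, and its interior algebra is obtained from $|h|$ by forgetting coordinates. Its pushforward is the underlying algebra of the composite, which is therefore saturated. The source and target of the composite lie in $\mathcal N$ by induction on $k$.

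*Every member of $\mathcal N$ is fully dualizable.* By (F2), the duals of objects of $\mathcal N$ and the adjoints of its $k$-morphisms, for $k<n$, have saturated underlying algebras. So do the accompanying (co)evaluations and (co)units. Their sources and targets are identities, tensor products or composites of members of $\mathcal N$. So all these data lie in $\mathcal N$.

An $n$-morphism $f\in\mathcal N$ has an underlying bimodule that is dualizable in $\mathcal S$, and the two algebras acting on it are smooth and proper. By Lemma 2.1(b) the bimodule is dualizable over each algebra, so $f$ has both adjoints by (F3). The underlying bimodule of each adjoint is a dualizable module over one of the two algebras. By Lemma 2.1(c) it is dualizable in $\mathcal S$. So the adjoints lie in $\mathcal N$, and $\mathcal N$ is fully $(n+1)$-dualizable.

*Every fully dualizable $k$-morphism $f$ lies in $\mathcal N$.* Its iterated sources and targets are fully dualizable too, so we need only show that $|f|$ is saturated. We use induction on $k$, for all $n$ at once. The case $k=0$ is (F1).

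Let $k\ge1$, and let $A$ and $B$ be the source and target objects of $f$. They are saturated. The regular bimodules $\mathbb 1\to A$ and $B\to\mathbb 1$ therefore lie in $\mathcal N$, and so are fully dualizable. Composing $f$ with them gives a fully dualizable $k$-morphism $f'$ with source and target object $\mathbb 1$. This composition simply collapses the first coordinate, so $|f'|\simeq|f|$.

The endomorphisms of $\mathbb 1$ in a fully $(n+1)$-dualizable category form a fully $n$-dualizable one. By (F4), $f'$ is thus a fully dualizable $(k-1)$-morphism of $\mathrm{Alg}_{n-1}(\mathcal S)$. By induction, $|f'|$ is saturated. ∎

## 5. Periodicity permits further examples

The proof of Proposition 3.2 depends on the existence of a lowest degree. We now examine bases for which there is none. Write $\Lambda=K[u^{\pm1}]$ with $|u|=2$, where $K$ is an algebraically closed field containing $\mathbb R$.

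### 5.1. Rational rings and $n\ge3$

**Proposition 5.1.** *A smooth and proper $E_3$ algebra $A$ over $\Lambda$ is equivalent, as an associative algebra, to $\Lambda^r$ for some $r\geq 0$.*

*Proof.* Lambrechts and Volić [LV] show that the map of operads $E_1\to E_3$ is formal over $\mathbb R$. On homology it factors through the commutative operad. So the associative algebra underlying $A$ also underlies an $E_\infty$ algebra. We may thus assume that $A$ is $E_\infty$ and, after splitting idempotents, that $\pi_0A$ is local Artinian.

We use two theorems of Mathew [Ma] about a rational $E_\infty$ ring with a unit in degree 2, noetherian $\pi_0$ and finitely generated $\pi_1$. First, each residue field of $\pi_0$ is realized by an even periodic $E_\infty$ algebra. Second, thick subcategories of perfect modules correspond to specialization-closed subsets of $\operatorname{Spec}\pi_0$. The first theorem gives an augmentation $A\to\Lambda$. The $A$-module $\Lambda$ is perfect by Lemma 2.1(b), and by the second theorem it generates all perfect modules.

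Put $E=\mathrm{End}_A(\Lambda)$. By Morita theory, $-\otimes_A\Lambda$ is an equivalence from $A$-modules to $E$-modules. Hence $A\simeq\mathrm{End}_E(\Lambda)$.

The $\mathbb Z/2$-graded algebra $\pi_*E$ is dual to the commutative Hopf algebra $\pi_*(\Lambda\otimes_A\Lambda)$. So it is a finite-dimensional cocommutative Hopf superalgebra. By Kostant's theorem [Ko], it is the smash product of a finite group algebra with an exterior algebra on an odd vector space $V$. It has no nontrivial idempotents, as $\Lambda$ is indecomposable, so the group is trivial.

The Ext spectral sequence for $\pi_*\mathrm{End}_E(\Lambda)$ therefore starts with $\mathrm{Sym}(V^*)$, which lies in even total degree. So it collapses. Since $\pi_0A$ is finite-dimensional, $V=0$. Hence $E\simeq\Lambda$ and $A\simeq\Lambda$. ∎

*Proof of Theorem C(1).* Let $R$ be a rational $E_\infty$ ring. By (F1), Proposition 5.1 and Lemmas 4.1 and 4.2, it suffices to show that base change along the maps $R\to\Lambda$, for varying $K$, is a detecting family. This is a height zero case of the results of [BSY], and we recall the argument.

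Let $M\ne0$ be a perfect $R$-module. Call an $E_\infty$ $R$-algebra $R'$ *good* if $M\otimes_RR'\ne0$. The algebra $R[u^{\pm1}]$ is good. Filtered colimits of good algebras are good, because goodness means that the unit of $\mathrm{End}_R(M)\otimes_RR'$ is nonzero. Now let $R'$ be good.

- For $y\in\pi_*R'$ of odd degree, $R'\otimes_{\mathbb Q[y]}\mathbb Q$ is good. Indeed, the exterior algebra $\mathbb Q[y]$ is an extension of two shifts of $\mathbb Q$.
- For $x\in\pi_0R'$, at least one of $R'[x^{-1}]$ and $R'\otimes_{\mathbb Q[x]}\mathbb Q$ is good.

Transfinite iteration gives a good, even periodic $R'$ whose $\pi_0$ is a field $K_0$. Lifting a transcendence basis of $K_0$ and then using étale lifting gives $R'\simeq K_0[u^{\pm1}]$. Finally, enlarge $K_0$ to an algebraically closed field containing $\mathbb R$. ∎

### 5.2. Jacobian rings

*Proof of Theorem C(2).* Take $K=\mathbb C$ and $w=x^{m+1}$ with $m\ge2$. Let $\mathcal D$ be the presentable $\Lambda$-linear category of matrix factorizations of $w$ at the origin, and let $\mathcal C$ be its monoidal category of colimit-preserving $\Lambda$-linear endofunctors. Dyckerhoff [Dy] proves the following.

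- We have $\mathcal D\simeq\mathrm{Mod}_E$ for a nonzero smooth and proper $\Lambda$-algebra $E$.
- The category $\mathcal C$ consists of the matrix factorizations of $w(y)-w(x)$. The stabilized residue field is a compact generator, and the identity functor is the stabilized diagonal.
- The algebra $A=\mathrm{End}(\mathrm{id}_{\mathcal D})$ is even, with $\pi_0A=\mathbb C[x]/(x^m)$.

The residue field is the cone of multiplication by $x$ on the diagonal. So the unit of $\mathcal C$ is a compact generator. Hence $A$ is an $E_2$ algebra with $\mathrm{Mod}_A\simeq\mathcal C$ as monoidal categories [HA, §4.8.5].

The algebra $A$ is Morita equivalent to $E\otimes E^{\rm op}$, so it is smooth and proper. It is not separable, because $\pi_0A^e$ is local of dimension $m^2>m$. By (F1) and Lemma 2.1(b), it remains to show that $U_2(A)$ is smooth.

We have $\mathcal D\otimes\mathcal D^\vee\simeq\mathcal C$. The evaluation $\mathcal D^\vee\otimes_{\mathcal C}\mathcal D\to\mathrm{Mod}_\Lambda$ therefore becomes an equivalence after tensoring with $\mathcal D$. Tensoring with $\mathcal D$ amounts to passing to $E$-modules. This reflects equivalences, since every object $z$ is naturally a retract of $E\otimes z$. So $\mathcal D$ is an invertible bimodule between $\mathcal C$ and $\mathrm{Mod}_\Lambda$.

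Now regard $A$, restricted to the punctured plane, as a locally constant factorization algebra on the circle with values in associative algebras. Its global sections $U_2(A)$ are the Hochschild homology of $A$, twisted by a monodromy automorphism $\theta$. Passing to module categories is symmetric monoidal and preserves geometric realizations [HA, §4.8.5]. Therefore
$$\mathrm{Mod}_{U_2(A)}\simeq\mathcal C_\theta\otimes_{\mathcal C\otimes\mathcal C^{\rm rev}}\mathcal C\simeq\mathcal D^\vee\otimes_{\mathcal C}\mathcal C_\theta\otimes_{\mathcal C}\mathcal D .$$
The right side is a composite of three invertible bimodules, so it is an invertible $\Lambda$-linear category. Thus $U_2(A)$ is an Azumaya algebra, and in particular is smooth [AG]. ∎

### 5.3. Cochains on a classifying space

*Proof of Theorem C(3).* Let $E$ be a Morava $E$-theory of height $h\ge1$ at the prime $p$, and let $\mathcal S$ be the category of $K(h)$-local $E$-modules. Put $A=E^{BC_p}$. It is free of rank $p^h$ over $E$, hence proper. The ring $\pi_0(A\otimes A)$ is local of rank $p^{2h}$, so $A$ is not separable.

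For a finite $p$-group $G$, Hopkins and Lurie [HL, §5.4] show that global sections give an equivalence
$$\mathrm{Fun}(BG,\mathcal S)\simeq\mathrm{Mod}_{E^{BG}}(\mathcal S).$$
It is symmetric monoidal, since its left adjoint is. Take $G=C_p\times C_p$, so that $E^{BG}\simeq A\otimes A$, and let $\Delta\subset G$ be the diagonal. The algebra $A$ corresponds to $E^{G/\Delta}$, which is dualizable. So $A$ is smooth.

Since $A$ is $E_\infty$, formula (2.1) computes each $U_{i+1}(A)$ as a pushout of $E_\infty$ algebras. Thus $U_2(A)$ corresponds to $E^{G/\Delta\times G/\Delta}$. This is a product of $p$ copies of $E^{G/\Delta}$, and the map to $A$ is the projection onto the diagonal factor. So $A$ is dualizable over $U_2(A)$, and (2.1) gives $U_i(A)\simeq A$ for all $i\ge3$. Hence $A$ is saturated as an $E_n$ algebra for every $n$, and (F1) applies. ∎
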